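# Maximum Likelihood Is Instance Optimal for Learning Populations of Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

Each of $N$ individuals has a parameter drawn from an unknown distribution $P$ and supplies $t$ independent observations. For coin tosses, the maximum likelihood estimator (MLE) of $P$ is known to have the best worst-case earth mover's error when $t$ is at most a small power of $N$.

We show that its optimality is general, and holds population by population. Take any regular analytic parametric model, of any fixed dimension, any $t$, and any $P$. Up to a constant factor, the MLE from $N$ individuals is as accurate at $P$ as the best estimator designed for a shrinking neighborhood of $P$ and given $N/\mathrm{polylog}(Nt)$ individuals. An analogous guarantee holds simultaneously for the plug-in estimates of all local properties of $P$. For scalar parameters it covers every quantile and every value of the distribution function. We also show that the worst-case rate $1/\sqrt{t\log N}$ extends to these models and to all Wasserstein-$p$ distances. These results follow from a locality theorem: the fitting error of the MLE is nearly parametric in every window of the data, however complicated the rest of the population is.

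## 1 Introduction

In testing, medicine and ecology one often has many individuals and few measurements of each. No individual's parameter can then be estimated well, but the distribution of the parameters can still be learned. The standard tool is the nonparametric MLE of Kiefer and Wolfowitz [KW56], which needs no tuning.

Vinayak, Kong, Valiant and Kakade [VKVK19] proved that this estimator is minimax optimal for a population of coins when $t\le N^{2/9-o(1)}$. Their proof is specific to coins. It also concerns only the hardest populations, on which the MLE improves on the histogram of individual estimates by a factor of at most about $\sqrt{\log N}$. On structured populations, polynomially larger gains are possible. *Does maximum likelihood obtain these gains whenever they are available, in models other than coins, and for targets other than the whole distribution?* We show that it does.

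### 1.1 Problem set-up and summary of results

Let $\{k_\theta:\theta\in\Theta\}$ be a family of densities, with $\Theta\subset\mathbb R^d$ compact. Individual $i$ has a parameter $\theta_i\sim P$. We observe $X_i$, a list of $t$ independent draws from $k_{\theta_i}$, and different individuals are independent. Write $f_\theta=k_\theta^{\otimes t}$ and $f_Q=\int f_\theta\,dQ(\theta)$. An MLE is any

$$\hat P\in\arg\max_Q\ \sum_{i=1}^N\log f_Q(X_i),$$

where $Q$ ranges over all distributions on $\Theta$.

**Theorem 1.1** (Informal statement). *In every regular model, the following hold for all $t$ and all $P$, with $n\asymp N/\log^{3d+1}(Nt)$.*

- *In every window of the data, the squared Hellinger error of $f_{\hat P}$ is $O(1/n)$.*
- *The expected earth mover's error of $\hat P$ is at most a constant times the local minimax risk at $P$ for $n$ individuals.*
- *Every local property of $\hat P$ is exactly that of some population which cannot be reliably told apart from $P$ with $n$ individuals.*

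The polylogarithmic loss is in the number of individuals, and the loss in accuracy is a constant. This matters because typical errors depend on $N$ only through $\log N$. Table 1 compares the guarantees.

| | Model | Range of $t$ | Target | Benchmark |
|---|---|---|---|---|
| [VKVK19] | coins | up to $N^{2/9-\delta}$ | $W_1$ | worst case |
| [MMRS25] | coins | up to $N^{1/4-\delta}$ | $W_1$ | worst case |
| Theorem 3.2 | regular | all | $W_1$ | each $P$ |
| Theorem 3.3 | regular | all | local properties, CDF, quantiles | each $P$ |
| Theorem 3.4 | regular | $\log N$ to $N^{\min(1/p,2/d)-\delta}$ | $W_p$ | worst case |

*Table 1: Optimality guarantees for the MLE. Theorems 3.2 and 3.3 compare with estimators given $n$ individuals.*

### 1.2 Outline

Section 2 reviews earlier work, Section 3 states the results, and Section 4 proves the three main theorems. Section 5 describes what remains open. The appendices prove three lemmas about the model and derive the explicit worst-case rate.

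## 2 Related Works

Tian, Kong and Valiant [TKV17] found the optimal rate $1/t$ for coins when $t=O(\log N)$. The analysis of the MLE in [VKVK19] was extended to $t\le N^{1/4-\delta}$ in [MMRS25]. Among the questions left in [VKVK19] are bounds in Wasserstein-$p$ distance, and an analog of the optimality of profile maximum likelihood as a plug-in estimator [ADOS17]. Worst-case Wasserstein bounds for the MLE are also known for Poisson, discrete exponential family and Gaussian mixtures [MKV+21, HMS21, SGS21].

These analyses begin with a bound on the total fitting error, and sharp bounds of that kind are now available for Gaussian mixtures [HM26]. For a fixed kernel, such bounds are the basis of results on adaptation to finitely supported populations [ZV26] and on local targets [LLR26]. When $t$ grows, however, the data occupy about $t^{d/2}$ windows, and a bound on the total error allows all of it to fall in one of them. To our knowledge, a bound for each window and the resulting instance optimality are new.

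Our benchmarks follow [DL91, CL15]. Instance optimality in Wasserstein distance was studied for direct, privately released samples in [FMST24].

Several ingredients of the proof are borrowed. Entropy bounds by moment matching go back to [GV01], and the use of the midpoint of two mixtures is standard [vdG00]. Lemma 4.4 is a localized relative, for general models, of the Gaussian inequalities between empirical Bayes regret and Hellinger distance [JZ09, CW26]. Testing an optimality condition against a cutoff function is the idea behind Caccioppoli's inequality for elliptic equations.

## 3 Main Results

**Notation.** Throughout, $N\ge3$, $t\ge1$ and $\ell=\log(Nt)$. Balls are closed and Euclidean. Constants $C,c$ may depend on the model, while $C_d$ depends only on $d$.

We use the notation $f_\alpha$ for every finite measure $\alpha$, and put $H^2(f,g)=\int(\sqrt f-\sqrt g)^2$. By Cauchy–Schwarz,

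$$\Big(\sqrt{\textstyle\sum_i f_i}-\sqrt{\textstyle\sum_i g_i}\Big)^2\le\sum_i(\sqrt{f_i}-\sqrt{g_i})^2,\qquad \Big|\sqrt{\textstyle\int f}-\sqrt{\textstyle\int g}\Big|\le H(f,g).\tag{1}$$

If two densities have $H^2\le1/(4n)$, their $n$-fold products are within $1/2$ in total variation.

The *raw estimate* $\hat\theta(x)$ is a measurable maximizer over $\Theta$ of the likelihood of a single list $x$. A ball $B$ defines a *window* $\chi_B(x)=\mathbf 1\{\hat\theta(x)\in B\}$ and a local distance

$$H_B^2(P,Q)=\int\chi_B\,(\sqrt{f_P}-\sqrt{f_Q})^2 .$$

**Definition 3.1** (Regular model). The model is *regular* if $k_\theta(y)$ is continuous in $\theta$ for every $y$, and:

1. the map $\theta\mapsto\sqrt{k_\theta}\in L^2$ is the restriction of a real-analytic map on a neighborhood of $\Theta$;
2. $H(k_\theta,k_{\theta'})\ge c_0|\theta-\theta'|$ on $\Theta$, for some $c_0>0$.

Coins are regular, including the biases $0$ and $1$: take bias $\sin^2\theta$ with $\theta\in[0,\pi/2]$. Dice and bounded Poisson means are regular in square-root coordinates. So is every minimal exponential family on a compact subset of the interior of its natural parameter space. Compact subfamilies of regular models are regular. We assume regularity from now on.

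**MLE objective.** Let $\mathbb P_N$ denote the average over the data. An MLE exists by compactness, and it satisfies [Lin83]

$$\mathbb P_N\big[f_\theta/f_{\hat P}\big]\le1\ \text{ for all }\theta,\quad\text{with equality for }\hat P\text{-almost every }\theta.\tag{2}$$

Our results hold for every choice of maximizer.

**Wasserstein distance.** Let $\mathrm{dist}$ be a continuous metric on $\Theta$, with diameter $\Delta$, such that for some $L\ge1$

$$|\theta-\theta'|\le|\theta-\theta''|\quad\Longrightarrow\quad\mathrm{dist}(\theta,\theta')\le L\,\mathrm{dist}(\theta,\theta'').\tag{3}$$

The Euclidean metric qualifies. So does the difference of two coin biases, the metric used in [VKVK19], because it is comparable to $u\,(u+\min(\theta,\pi/2-\theta))$ with $u=|\theta-\theta'|$.

We write $W_p$ for the Wasserstein-$p$ distance under $\mathrm{dist}$. For measures of equal mass, $W_1(\alpha,\beta)=\sup_\varphi\int\varphi\,d(\alpha-\beta)$, where $\varphi$ ranges over 1-Lipschitz functions.

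In the next three theorems,

$$\varepsilon=C_*\,\frac{\ell^{3d+1}}N,\qquad n=\Big\lfloor\frac1{A_d\,\varepsilon}\Big\rfloor .$$

Here $C_*$ is a sufficiently large constant depending on the model, and $A_d$ is a sufficiently large constant depending on $d$. Statements involving $n$ assume $n\ge1$.

### 3.1 Locality

**Theorem 3.1** (Locality). *For every $P$ and $t$, with probability at least $1-N^{-10}$,*

$$H_B^2(\hat P,P)\le\varepsilon\qquad\text{for all balls }B\text{ of radius }\ell^2/\sqrt t .$$

### 3.2 Instance optimality

Let $\mathcal N_n(P)$ be the set of distributions $Q$ with $H_B^2(P,Q)\le1/n$ for every ball $B$ of radius $1/\sqrt t$. These populations agree with $P$ in every window, up to the sampling noise of $n$ individuals. The *local minimax risk* is

$$R_n(P)=\inf_{\tilde P}\ \sup_{Q\in\mathcal N_n(P)}\mathbb E_Q\,W_1(\tilde P,Q).$$

The estimator $\tilde P$ sees $n$ individuals from $Q$, with $t$ observations each, and may be designed with knowledge of $P$.

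**Theorem 3.2** (Instance optimality). *For every $P$ and $t$,*

$$\mathbb E_P\,W_1(\hat P,P)\le C_d\,L\,R_n(P).$$

*In particular, the worst-case risk of the MLE is at most $C_dL$ times the minimax risk for $n$ individuals.*

### 3.3 Plug-in estimation

**Theorem 3.3** (Local properties). *For every $P$ and $t$, the following holds with probability at least $1-2N^{-10}$. For every ball $U$ of radius $\ell^2/\sqrt t$, there is a distribution $Q$ on $\Theta$ with*

$$Q|_U=\hat P|_U\qquad\text{and}\qquad H^2(f_Q,f_P)\le\frac1{4n}.$$

*If $d=1$, then $Q$ can also be chosen to have the same distribution function as $\hat P$ on $U$.*

**Remark 3.1** (Optimality of the plug-in). Let $T$ be any real-valued property, linear or not, that is determined by the restriction of the population to one such ball. Then $T(\hat P)=T(Q)$, so Le Cam's two-point inequality gives

$$|T(\hat P)-T(P)|\le4\,\sup_{Q}\ \inf_{\tilde T}\ \max_{P'\in\{P,Q\}}\mathbb E_{P'}|\tilde T-T(P')|,$$

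where $\tilde T$ sees $n$ individuals. The MLE therefore competes with an estimator that is told the truth is one of two candidates, and it does so for all such $T$ at once.

For $d=1$, the bound also holds for every value of the distribution function. It holds for every quantile as well, by centering $U$ at that quantile of $\hat P$.

### 3.4 The worst-case rate

**Theorem 3.4.** *Suppose $\Theta$ has nonempty interior. Suppose also that $\mathrm{dist}(\theta,\theta')$ is comparable to $|\mathbb E_\theta Z-\mathbb E_{\theta'}Z|$ for some bounded statistic $Z\in\mathbb R^{d'}$ of one observation. Fix $p\ge1$ and $\delta>0$. For $\log N\le t\le N^{\min(1/p,\,2/d)-\delta}$,*

$$\sup_P\big(\mathbb E_PW_p^p(\hat P,P)\big)^{1/p}\ \asymp\ \inf_{\tilde P}\sup_P\big(\mathbb E_PW_p^p(\tilde P,P)\big)^{1/p}\ \asymp\ \frac1{\sqrt{t\log N}}.$$

*Both estimators see $N$ individuals, and the implied constants do not depend on $N$ or $t$.*

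For coins, $Z$ is the outcome of a toss. For Gaussian means with the Euclidean metric, $Z$ can be the vector of signs.

## 4 Proofs

Write $f=f_P$, and put $\tau=(Nt)^{-4d-48}$. The symbol $\mathsf o$ denotes a term bounded by $CN\tau^{1/4}\le Ct^{-d}N^{-11}$. We may assume $\varepsilon\le2$, so $N$ is large when $C_*$ is.

### 4.1 Three properties of regular models

The following lemmas are proved in Appendix A.

**Lemma 4.1** (Tails). *We have $H(k_\theta,k_{\theta'})\le C|\theta-\theta'|$. There is a constant $C_1$ such that, for $1\le u\le t$ and $\rho_u=C_1\sqrt{\ell/u}$,*

$$\int\sup\{k_\theta^{\otimes u}(x):|\theta-\hat\theta(x)|>\rho_u\}\,dx\le\tau.$$

Put $\rho=\rho_t$, and let $\mathcal E(x)$ be the integrand for $u=t$. In particular, under any prior, $|\theta-\hat\theta(X)|\le\rho$ with probability at least $1-\tau$.

**Lemma 4.2** (Entropy of a window). *Let $B$ have radius at most a constant times $\ell^2/\sqrt t$. There are a function $e\ge0$ with $\int e\le C\tau$ and a partition of the sub-probability measures on $\Theta$ into at most $\exp(C\ell^{3d+1})$ classes, such that $\chi_B|f_\alpha-f_\beta|\le e$ whenever $\alpha,\beta$ lie in the same class.*

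**Lemma 4.3** (Posterior means have low influence). *Let $\theta\in\Theta$ and $0\le s\le t$. Let $X$ and $X'$ be independent lists of $t$ and $s$ draws from $k_\theta$. Take any finite measure on $\Theta\cap B(\theta,2\rho)$ as a prior. Let $F(X,X')$ be the posterior mean of a function $r$ with $|r|\le1$, set to zero where it is undefined. Then*

$$\mathbb E_\theta\big(F-\mathbb E_\theta[F\mid X]\big)^2\le C_2\,\ell^3\,\frac st\ \mathbb E_\theta F^2+4\tau .$$

### 4.2 Splitting the population into cells

Fix a small $\gamma>0$, to be chosen depending only on $d$. Put $s=\lfloor ct/\ell^3\rfloor$, with $c$ so small that

$$C_2\ell^3s/t\le\gamma^2,\qquad H(k_\theta^{\otimes s},k_{\theta'}^{\otimes s})\le\gamma\ \text{ whenever }|\theta-\theta'|\le2\rho.\tag{4}$$

Put $\lambda=C\ell^2/\sqrt t$. We take $C\ge1$ so large that $\lambda\ge\rho$, that $\lambda\ge\rho_s$ if $s\ge1$, and that $\lambda$ exceeds the Euclidean diameter of $\Theta$ if $s=0$.

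Let $\mathcal Z$ be a maximal $\lambda$-separated subset of $\Theta$, whose points we call *centers*. Then $|\mathcal Z|\le Ct^{d/2}$. Write $\chi_z=\chi_{B(z,3\lambda)}$.

Imagine giving an individual $s$ extra observations $X'$. Its *label* is the center nearest to $\hat\theta(X')$, or the only center if $s=0$. By Lemma 4.1, the label is within $2\lambda$ of $\theta$ with probability at least $1-\tau$. Let $\eta_z(\theta)$ be the probability that the label is $z$, conditionally on that event. Then

$$\sum_z\eta_z=1,\qquad\eta_z=0\text{ outside }B(z,2\lambda),\qquad|\eta_z(\theta)-\Pr\nolimits_\theta(\text{label}=z)|\le2\tau.\tag{5}$$

By (4), each $\eta_z$ varies by at most $\gamma+4\tau$ on any ball of radius $\rho$. The extra observations are used only in the analysis.

### 4.3 A few more observations reveal little

Fix any distribution $Q$, and let $r=d(Q-P)/d(Q+P)\in[-1,1]$. Consider an auxiliary experiment in which $\theta\sim(P+Q)/2$, and $X,X'$ are lists of $t$ and $s$ draws from $k_\theta$. Write $\mathsf E$ for expectation in this experiment. Define the following functions of $X$:

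$$m=\mathsf E[r\mid X]=\frac{f_Q-f}{f_Q+f},\qquad\bar w_z=\mathsf E[\eta_z\mid X]=\frac{f_{\eta_zQ}+f_{\eta_zP}}{f_Q+f},$$

$$v_z=\mathsf E[\eta_zr\mid X]=\frac{f_{\eta_zQ}-f_{\eta_zP}}{f_Q+f},\qquad\kappa_z=v_z-\bar w_zm .$$

Thus $\kappa_z$ is the posterior covariance of $\eta_z$ and $r$. It measures the difference between cutting off the population and cutting off the data. By Lemma 4.1,

$$\mathsf E[(1-\chi_z)\bar w_z]\le\tau.\tag{6}$$

Let $M$ be the supremum of $\mathsf E[\chi_Bm^2]$ over balls $B$ of radius $3\lambda$.

**Lemma 4.4.** *If $\gamma$ is small enough, then for every $Q$ and $z$, with the convention $0/0=0$,*

$$\mathsf E\,\kappa_z^2\le\mathsf E[\kappa_z^2/\bar w_z]\le C_d\gamma^2M+C\sqrt\tau .$$

*Proof.* Put $m'=\mathsf E[r\mid X,X']$ and $m''=\mathsf E[m'\mid X,\theta]$. Let $V$ be the supremum of $\mathsf E[\chi_B(m'-m)^2]$ over balls of radius $3\lambda$. By orthogonality,

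$$\mathsf E[\chi_B(m'-m)^2]=\mathsf E[\chi_B(m'-m'')^2]+\mathsf E[\chi_B(m''-m)^2].\tag{7}$$

*The first term.* Let $F$ be the posterior mean of $r$ given $(X,X')$ when the prior is restricted to $B(\theta,2\rho)$. Then $|F-m'|$ is at most twice the posterior mass outside this ball. Both $\theta$ and an independent posterior draw are within $\rho$ of $\hat\theta(X)$, except with probability $2\tau$. Hence $\mathsf E(F-m')^2\le8\tau$.

Let $B'$ and $B''$ be $B$ enlarged by $\rho$ and by $2\rho$. Applying Lemma 4.3 for each $\theta\in B'$, and using (4), gives

$$\mathsf E[\chi_B(m'-m'')^2]\le2\gamma^2\,\mathsf E[\mathbf 1\{\theta\in B'\}F^2]+C\tau\le4\gamma^2\,\mathsf E[\chi_{B''}m'^2]+C\tau.$$

Now $\mathsf E[m'^2\mid X]=m^2+\mathsf E[(m'-m)^2\mid X]$, and $C_d$ balls of radius $3\lambda$ cover $B''$. So the first term is at most $C_d\gamma^2(M+V)+C\tau$.

*The second term.* Fix $X$, and regard $u=m'-m$ as a function of $X'$. Its conditional mean is zero. Therefore $m''-m$ is the average of $\mathbb E_\theta u-\mathbb E_{\theta'}u$ over an independent draw $\theta'$ from the posterior given $X$. If $|\theta-\theta'|\le2\rho$, then Cauchy–Schwarz and (4) give

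$$(\mathbb E_\theta u-\mathbb E_{\theta'}u)^2\le2\gamma^2(\mathbb E_\theta u^2+\mathbb E_{\theta'}u^2).$$

The other pairs have total probability at most $2\tau$. So the second term is at most $4\gamma^2V+C\tau$.

For small $\gamma$, (7) now yields $V\le C_d\gamma^2M+C\tau$.

*The covariance.* By (5), up to an error $O(\tau)$,

$$\kappa_z=\mathsf E[\mathbf 1\{\text{label}=z\}(r-m)\mid X]=\mathsf E[\mathbf 1\{\text{label}=z\}(m'-m)\mid X].$$

Cauchy–Schwarz gives $\kappa_z^2\le2\bar w_z\,\mathsf E[(m'-m)^2\mid X]+C\tau$. Use this bound where $\chi_z=1$ and $\bar w_z\ge\sqrt\tau$. Elsewhere use $|\kappa_z|\le2\bar w_z$ and (6). We obtain $\mathsf E[\kappa_z^2/\bar w_z]\le2V+C\sqrt\tau$. ∎

### 4.4 Bound on the error in each window

Define the true and fitted cell masses, and the posterior cell probabilities:

$$a_z=\int\eta_z\,dP,\qquad\hat a_z=\int\eta_z\,d\hat P,\qquad w_z=\frac{f_{\eta_zP}}f,\qquad\hat w_z=\frac{f_{\eta_z\hat P}}{f_{\hat P}}.$$

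Then $a_z=\int w_zf$, and (2) gives $\hat a_z=\mathbb P_N\hat w_z$. The next proposition contains Theorem 3.1.

**Proposition 4.1.** *With probability at least $1-N^{-10}$, the following hold.*

(a) *$H_B^2(\hat P,P)\le\varepsilon$ for every ball $B$ of radius $3\lambda$.*

(b) *$H^2(f_{\eta_z\hat P},f_{\eta_zP})\le\varepsilon$ for every $z$. Hence $(\sqrt{\hat a_z}-\sqrt{a_z})^2\le\varepsilon$.*

(c) *$\mathbb P_N|\hat w_z-w_z|\le\sigma_z$ for every $z$, where $\sigma_z=\sqrt{a_z\varepsilon}+\varepsilon$.*

(d) *At every data point, $\sum_z(1-\chi_z)(\hat w_z+w_z)\le\mathsf o$.*

*Proof.* Put $D=\ell^{3d+1}$ and $m_*=\max(m,-1/2)$. For any $Q$, define

$$g_z=\chi_z\Big(\frac{v_z}{1+m_*}+2\gamma m^2\Big),\qquad h_z=\chi_z\,(3|\kappa_z|+4m^2).$$

*Step 1: concentration.* These are bounded Lipschitz functions of $(m,v_z,\bar w_z)$, multiplied by $\chi_z$. Classify $Q$ by the classes of $Q$ and $\eta_zQ$ in Lemma 4.2. Within a class, $g_z$ and $h_z$ vary by at most $Ce/f$.

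Apply Bernstein's inequality to one representative of each class, and Markov's inequality to $\mathbb P_N[e/f]$. With probability $1-CN^{-11}$, for all $Q$, all $z$ and $g\in\{g_z,h_z\}$,

$$\Big|\mathbb P_Ng-\int gf\Big|\le C\sqrt{\frac DN\int g^2f}+C\frac DN.\tag{8}$$

By Markov's inequality we may also assume that $f(X_i)>0$ and $\mathcal E(X_i)\le\sqrt\tau f(X_i)$ for all $i$. Condition (2) implies $f(X_i)\le Nf_{\hat P}(X_i)$. Thus the posteriors under $P$ and $\hat P$ given $X_i$ both put mass at most $N\sqrt\tau$ outside $B(\hat\theta(X_i),\rho)$. This proves (d), and it shows that at the data points

$$|\hat w_z-w_z|\le\gamma+\mathsf o.\tag{9}$$

From now on $Q=\hat P$, which is held fixed when computing $\mathsf E$.

*Step 2: a local optimality condition.* Integrate (2) against $\eta_z\hat P$ and against $\eta_zP$, and subtract. This gives

$$\mathsf E\,v_z\le\mathbb P_N\Big[\frac{v_z}{1+m}\Big],\qquad\text{where}\qquad\frac{2v_z}{1+m}=\hat w_z-w_z\frac f{f_{\hat P}}.$$

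We claim that $v_z/(1+m)\le g_z+\mathsf o$ at every data point. If $\chi_z=0$, this follows from (d). If $\chi_z=1$ and either $m\ge-1/2$ or $v_z\le0$, it is immediate. In the remaining case $f>f_{\hat P}$, so (9) bounds the left side by $\gamma/2+\mathsf o\le2\gamma m^2+\mathsf o$. Therefore

$$\mathsf E\,v_z\le\mathbb P_Ng_z+\mathsf o.\tag{10}$$

*Step 3: the worst window.* Let $G=(m+m_*)/(1+m_*)$. It satisfies $mG\ge m^2$ and $|G|\le4|m|$. Since $\int g_zf=\mathsf E[(1-m)g_z]$, we get from (6) and Lemma 4.4 that

$$\begin{aligned}\mathsf E\,v_z-\int g_zf&\ge\mathsf E[\chi_z(\bar w_zm+\kappa_z)G]-4\gamma M-\tau\\&\ge\mathsf E[\bar w_zm^2]-4\sqrt{M\,\mathsf E\kappa_z^2}-4\gamma M-2\tau\\&\ge\mathsf E[\bar w_zm^2]-C_d\gamma M-\mathsf o.\end{aligned}$$

Lemma 4.4 also gives $\int g_z^2f\le C(M+\sqrt\tau)$. Combining these bounds with (8) and (10),

$$\mathsf E[\bar w_zm^2]\le C_d\gamma M+C\sqrt{DM/N}+CD/N\qquad\text{for all }z.$$

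For a ball $B$ of radius $3\lambda$, write $\chi_B=\sum_z\chi_B\bar w_z$. The centers farther than $6\lambda$ from the center of $B$ contribute at most $\tau$ in expectation. Hence $M\le C_d\max_z\mathsf E[\bar w_zm^2]+\tau$, and so

$$M\le C_d\gamma M+C\sqrt{DM/N}+CD/N.$$

Choose $\gamma$ so that $C_d\gamma\le1/2$. Then $M\le CD/N$.

*Step 4: consequences.* Part (a) follows from $H_B^2\le2\,\mathsf E[\chi_Bm^2]$. For (b),

$$H^2(f_{\eta_z\hat P},f_{\eta_zP})\le2\,\mathsf E[v_z^2/\bar w_z]\le4\,\mathsf E[\bar w_zm^2]+4\,\mathsf E[\kappa_z^2/\bar w_z]\le CD/N.$$

For (c), note that $\hat w_z-w_z=2\kappa_z/(1-m^2)$. Treating $|m|\le1/2$ and $|m|>1/2$ separately gives $|\hat w_z-w_z|\le h_z+\mathsf o$ at the data points. Since $h_z$ is nonnegative and bounded, (8) gives

$$\mathbb P_Nh_z\le C(\mathsf E|\kappa_z|+D/N).$$

Finally, $(\mathsf E|\kappa_z|)^2\le\mathsf E\bar w_z\cdot\mathsf E[\kappa_z^2/\bar w_z]$, and $\mathsf E\bar w_z=(a_z+\hat a_z)/2\le C(a_z+D/N)$ by (1) and the bound for (b). Taking $C_*$ large completes the proof. ∎

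### 4.5 Bound on Wasserstein-1 distance

Let $P_z=\eta_zP/a_z$, or the point mass at $z$ if $a_z=0$. Let $\hat P_z=\eta_z\hat P/\hat a_z$, or $P_z$ if $\hat a_z=0$. For a probability vector $b$ on $\mathcal Z$, write $P[b]=\sum_zb_zP_z$, so that $P[a]=P$. Put $\tilde a=\mathbb P_Nw$. The triangle inequality and the convexity of $W_p^p$ give

$$W_p(\hat P,P)\le\Big(\sum_z\hat a_zW_p^p(\hat P_z,P_z)\Big)^{1/p}+W_p(P[\hat a],P[\tilde a])+W_p(P[\tilde a],P).\tag{11}$$

The three terms are the error within cells, the error from moving mass between neighboring cells, and the sampling error.

A *move at $z$* is a pair of measures $\alpha,\beta$ of equal mass on $\Theta\cap B(z,8\lambda)$ with $\alpha\le P$ and $H^2(f_\alpha,f_\beta)\le8\varepsilon$. Let $\omega_z$ be the supremum of $W_1(\alpha,\beta)$ over moves at $z$. Let $q$ be the vector of empirical frequencies of $N$ independent draws from $a$.

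**Proposition 4.2.** $\ \mathbb E\,W_1(\hat P,P)\le C_d\sum_z\omega_z+\mathbb E\,W_1(P[q],P)+2\Delta N^{-10}$.

*Proof.* We bound the first two terms of (11) on the event of Proposition 4.1. Put $b_z=P(B(z,4\lambda))$. By Lemma 4.1, for any constant $u\ge0$,

$$\mathbb E\min(u,\mathbb P_N\chi_z)\le\min(u,b_z)+\tau.\tag{12}$$

*Within cells.* Suppose $\hat a_z\le2a_z$. By (b) and the triangle inequality for $H$, the pair $(a_zP_z,a_z\hat P_z)$ is a move. So $\hat a_zW_1(\hat P_z,P_z)\le2\omega_z$.

Suppose instead $\hat a_z>2a_z$. Then (b) and (d) give $\hat a_z\le\min(12\varepsilon,\mathbb P_N\chi_z)+\mathsf o$. Also $W_1(\hat P_z,P_z)\le\Delta_z$, the $\mathrm{dist}$-diameter of $\Theta\cap B(z,2\lambda)$. Let $\alpha$ be the multiple of $P|_{B(z,4\lambda)}$ with mass $\min(\varepsilon,b_z)$. Sending $\alpha$ to either of two points that realize $\Delta_z$ is a move, so $\omega_z\ge\min(\varepsilon,b_z)\Delta_z/2$. By (12), this case contributes at most $24\omega_z+\Delta\mathsf o$ in expectation.

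*Between cells.* For each $z$, let $z^*$ be a center of largest mass within distance $6\lambda$ of $z$. Then $b_z\le C_da_{z^*}$. The entries of $\hat w-w$ sum to zero, so at any data point

$$W_1(P[\hat w],P[w])\le\sum_{z'}|\hat w_{z'}-w_{z'}|\,W_1(P_{z'},P_{z^*}).$$

Use this with $z$ the center nearest to the raw estimate, and average over the data. By (c) and (d),

$$W_1(P[\hat a],P[\tilde a])\le\sum_z\ \sum_{|z'-z|\le4\lambda}\min(\sigma_{z'},\mathbb P_N\chi_z)\,W_1(P_{z'},P_{z^*})+\Delta\mathsf o.$$

By (12), each summand has expectation at most $C_d\,u\,W_1(P_{z'},P_{z^*})+\Delta\tau$, where $u=\min(\sigma_{z'},a_{z^*})$. For $z'\ne z^*$, consider

$$\alpha=a_{z'}P_{z'}+a_{z^*}P_{z^*},\qquad\beta=(a_{z'}+u)P_{z'}+(a_{z^*}-u)P_{z^*}.$$

By (1), $H^2(f_\alpha,f_\beta)\le\min(u,u^2/a_{z'})+u^2/a_{z^*}$. If $a_{z'}\ge\varepsilon$, then $u^2\le4a_{z'}\varepsilon\le4a_{z^*}\varepsilon$. Otherwise $u\le2\varepsilon$. In both cases $(\alpha,\beta)$ is a move at $z$, so $u\,W_1(P_{z'},P_{z^*})\le\omega_z$.

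*Sampling.* Independently assign individual $i$ to the center $z$ with probability $\eta_z(\theta_i)$. The resulting frequencies are distributed as $q$, and their conditional mean given the data is $\tilde a$. By Jensen's inequality,

$$\mathbb E\,W_p^p(P[\tilde a],P)\le\mathbb E\,W_p^p(P[q],P).\tag{13}$$

The negligible terms sum to at most $C\Delta N^{-11}$, and the failure event contributes at most $\Delta N^{-10}$. ∎

**Remark 4.1** (An easy population). Take $t\ge2$ tosses per coin, and let $P$ have $j$ atoms more than $16\lambda$ apart. Only $O(j)$ of the $\omega_z$ are nonzero. Near an atom, the squared distance of the bias from that atom has an unbiased quadratic estimator with second moment $O(\lambda^4)$. Cauchy–Schwarz then gives $\omega_z=O(\lambda\varepsilon^{1/4})$. The risk of the MLE is thus $\tilde O(j\,t^{-1/2}N^{-1/4})+O(N^{-1/2})$. For fixed $j$ and $t\le N^{1-\delta}$, this is polynomially smaller than the worst-case rate.

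### 4.6 Lower bound on the local minimax risk

Theorem 3.2 follows from Proposition 4.2 and the next result.

**Proposition 4.3.** *We have*

$$\text{(i) }\ \frac\Delta n\le64R_n(P),\qquad\text{(ii) }\ \sum_z\omega_z\le C_dL\,R_n(P),\qquad\text{(iii) }\ \mathbb E\,W_1(P[q],P)\le4R_n(P)+4\Delta N^{-10}.$$

*Proof.* (i) Some point mass is at $W_1$-distance at least $\Delta/2$ from $P$. Mix it into $P$ with weight $1/(8n)$ to obtain $Q$. Then $H^2(f_P,f_Q)\le1/(4n)$, and the two-point inequality gives $R_n(P)\ge W_1(P,Q)/4$.

(ii) We use Assouad's argument. Color $\mathcal Z$ with $C_d$ colors so that centers of one color are at least $32\lambda$ apart, and fix a color. At each of its centers, choose a move with $W_1(\alpha_z,\beta_z)\ge\omega_z/2$. The supports are disjoint, so every bit vector $x$ defines a distribution

$$Q_x=P+\sum_zx_z(\beta_z-\alpha_z).$$

A ball $B$ of radius $1/\sqrt t$ is within distance $\rho$ of at most one of these supports. By (1) and Lemma 4.1, $H_B^2(P,Q_x)\le8\varepsilon+2\tau$, so $Q_x\in\mathcal N_n(P)$.

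Again by (1), changing one bit changes the mixture by $H^2\le8\varepsilon\le1/(4n)$. For uniform $x$, every guess of a bit is therefore wrong with probability at least $1/4$.

Let $\varphi_z$ be a 1-Lipschitz function attaining $W_1(\alpha_z,\beta_z)$, normalized by $\varphi_z(z)=0$. By (3), for any choice of signs, the functions $\pm\varphi_z$ on the sets $\Theta\cap B(z,8\lambda)$ together form a $2L$-Lipschitz function. It extends to $\Theta$ with the same constant. Hence

$$W_1(Q_x,Q_{x'})\ge\frac1{4L}\sum_{z:\,x_z\ne x'_z}\omega_z .$$

Rounding an estimator to the nearest $Q_x$ at most doubles its loss. So $R_n(P)$ is at least $1/(32L)$ times the sum of $\omega_z$ over this color. Now sum over the colors.

(iii) Draw $N$ independent centers from $a$, with frequencies $q$, and take $P[q]$ as a random population. By Bernstein's inequality, with probability at least $1-N^{-10}$ we have $(\sqrt{q_z}-\sqrt{a_z})^2\le\varepsilon$ for all $z$. In that case, for every ball $B$ of radius $1/\sqrt t$,

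$$H_B^2(P,P[q])\le\sum_z(\sqrt{q_z}-\sqrt{a_z})^2\int\chi_Bf_{P_z}\le C_d\varepsilon+2\tau\le1/n.$$

So $R_n(P)$ is at least the Bayes risk minus $\Delta N^{-10}$.

An individual from $P[q]$ is generated by picking one of the $N$ draws uniformly at random and sampling from the corresponding $P_z$. Reveal the $n$ picks and their centers to the estimator. At least $N/2$ draws remain unrevealed and independent. Redraw them to obtain $q'$. By the triangle inequality, the Bayes risk is at least $\frac12\mathbb E\,W_1(P[q],P[q'])$.

Let $S_j$ be the expected $W_1$-norm of a sum of $j$ independent copies of $(P_z-P)/N$, where $z\sim a$. By Jensen's inequality, $S_j$ is nondecreasing in $j$, and $\mathbb E\,W_1(P[q],P[q'])\ge S_{\lceil N/2\rceil}$. By the triangle inequality, $S_{\lceil N/2\rceil}\ge S_N/2$. Since $S_N=\mathbb E\,W_1(P[q],P)$, the claim follows. ∎

### 4.7 Proof of Theorem 3.3

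It suffices to treat $U=B(u,\lambda)$. Let $S$ be the set of centers within $3\lambda$ of $u$. If $d=1$, split the other centers into two *groups*, those to the left of $u$ and those to the right. If $d>1$, let them form one group. For a group $\Gamma$, a subscript $\Gamma$ denotes a sum over $z\in\Gamma$.

As $u$ varies, at most $C_d|\mathcal Z|$ groups arise. By Bernstein's inequality, with probability at least $1-N^{-10}$, they all satisfy $|\mathbb P_Nw_\Gamma-a_\Gamma|\le\sqrt{a_\Gamma\varepsilon}+\varepsilon$. Assume this event and that of Proposition 4.1.

Let $\partial\Gamma$ be the set of centers in $\Gamma$ within $6\lambda$ of a center outside $\Gamma$. It has at most $C_d$ elements. At a data point, consider the centers within $3\lambda$ of the raw estimate. If they all lie in $\Gamma$, then (d) shows that $\hat w_\Gamma$ and $w_\Gamma$ are both $1-\mathsf o$. Otherwise, those in $\Gamma$ lie in $\partial\Gamma$. In either case

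$$|\hat w_\Gamma-w_\Gamma|\le\sum_{z\in\partial\Gamma}|\hat w_z-w_z|+\mathsf o.$$

Since $\hat a_\Gamma=\mathbb P_N\hat w_\Gamma$, part (c) gives $|\hat a_\Gamma-a_\Gamma|\le C_d(\sqrt{a_\Gamma\varepsilon}+\varepsilon)$. Hence $(\sqrt{\hat a_\Gamma}-\sqrt{a_\Gamma})^2\le C_d\varepsilon$.

Now define

$$Q=\sum_{z\in S}\eta_z\hat P+\sum_\Gamma\frac{\hat a_\Gamma}{a_\Gamma}\,\eta_\Gamma P,$$

using $\eta_\Gamma\hat P$ as the term for $\Gamma$ when $a_\Gamma=0$. This is a probability distribution. Each $\eta_\Gamma$ vanishes on $U$, so $Q|_U=\hat P|_U$. For $d=1$, the two distributions also have the same mass to the left of $U$. By (1) and (b), $H^2(f_Q,f_P)\le C_d\varepsilon\le1/(4n)$. ∎

## 5 Discussion and Future Directions

The proof of instance optimality never computes a rate. It shows that the errors of the MLE, taken one cell at a time, are changes of the population that no estimator can detect. The lower bound is then built from those same errors.

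The results have several limits. We have not optimized the factor $\ell^{3d+1}$, and we do not know whether it can be replaced by a constant. The constants grow with the dimension. Analyticity is used to bound the entropy of a window, so rough families such as the Laplace location model are not covered. For $p>1$ we prove only worst-case optimality. It also remains to treat unequal numbers of observations, and properties whose fine structure is spread over many windows.

## A Proofs of Lemmas 4.1, 4.2 and 4.3

### A.1 Consequences of analyticity

By compactness, there is $r_0>0$ such that $\sqrt{k_\theta}$ extends to a uniformly bounded holomorphic map $\zeta\mapsto\xi_\zeta\in L^2$ on the polydiscs of radius $r_0$ about points of $\Theta$. After shrinking $r_0$ and dividing by $(\int\xi_\zeta^2)^{1/2}$, we may assume $\int\xi_\zeta^2=1$.

By Cauchy's estimates, the Taylor coefficient of multi-index $\nu$ at $\theta_0\in\Theta$ has $L^2$-norm at most $Cr_0^{-|\nu|}$. For almost every $y$, the series therefore converges absolutely and uniformly on the polydisc of radius $r_0/2$. By continuity in $\theta$, its sum equals $\sqrt{k_\theta(y)}$ at all points of $\Theta$ in that polydisc simultaneously.

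Let $\overline k$ and $\underline k$ be the supremum and infimum of $k_\theta$ over $\Theta\cap B(\theta_0,R)$. Summing the nonconstant terms of the series gives

$$H(\overline k,\underline k)\le CR.\tag{14}$$

For $R>r_0/2$, the same bound follows from a finite cover.

Since $\int\xi_\zeta^2=1$, we have $\|\xi_\zeta\|_2^2=1+2\|\operatorname{Im}\xi_\zeta\|_2^2\le1+C|\zeta-\theta_0|^2$. Thus $f_\zeta=(\xi_\zeta^2)^{\otimes t}$ is a holomorphic $L^1$-valued extension of $f_\theta$, and

$$\|f_\zeta\|_1\le\exp(Ct|\zeta-\theta_0|^2).\tag{15}$$

### A.2 Tails: Proof of Lemma 4.1

The first claim follows from (14). For the second, cover $\Theta$ by at most $Ct^d$ balls $B_i$ of radius $1/t$, with centers $\theta_i\in\Theta$ and upper envelopes $\overline k_i$. By (14) and regularity,

$$\int\sqrt{\overline k_i\overline k_j}\le1-\tfrac12c_0^2|\theta_i-\theta_j|^2+C/t.$$

If $\theta\in B_i$ and $\hat\theta(x)\in B_j$, then $k_\theta^{\otimes u}(x)\le\big(\overline k_i^{\otimes u}(x)\,\overline k_j^{\otimes u}(x)\big)^{1/2}$, because $\hat\theta(x)$ maximizes the likelihood. Sum over the pairs with $|\theta_i-\theta_j|\ge\rho_u-2/t\ge\rho_u/2$, and integrate. The result is at most $Ct^{2d}\exp(-cC_1^2\ell)$, which is at most $\tau$ for large $C_1$. ∎

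### A.3 Entropy: Proof of Lemma 4.2

Let $B'$ be $B$ enlarged by $\rho$. On the window of $B$, parameters outside $B'$ contribute at most $\mathcal E$ to any mixture.

Split $\Theta\cap B'$ into at most $C\ell^{2d}$ pieces, each within distance $R=r_0/(2\sqrt t)$ of a point $\theta_0\in\Theta$. By (15) and Cauchy's estimates, on each piece

$$f_\theta=\sum_\nu\psi_\nu\Big(\frac{\theta-\theta_0}R\Big)^\nu,\qquad\|\psi_\nu\|_1\le C2^{-|\nu|}.$$

As in A.1, this holds simultaneously in $\theta$ outside a null set.

Classify a measure by its moments of $(\theta-\theta_0)/R$ on each piece, up to order $J=\lceil C\ell\rceil$, rounded to a grid of spacing $\tau^2$. The logarithm of the number of classes is at most $C\ell^{2d}\cdot\ell^d\cdot\ell$. Within a class, the required inequality holds with

$$e=2\mathcal E+\sum_{\text{pieces}}\Big(\tau^2\sum_{|\nu|\le J}|\psi_\nu|+2\sum_{|\nu|>J}|\psi_\nu|\Big),$$

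where we set $e=\infty$ on the null set. If the constant in $J$ is large, then $\int e\le C\tau$. ∎

### A.4 Low influence: Proof of Lemma 4.3

Write $(X,X')=(Y_1,\dots,Y_T)$, with $T=t+s$. Let $F=\sum_SF_S$ be the orthogonal Efron–Stein decomposition under $k_\theta^{\otimes T}$ [ES81]. If $E_i$ averages over $Y_i$, then for every index set $J$,

$$\sum_{S\supseteq J}\|F_S\|_2^2=\Big\|\prod_{i\in J}(1-E_i)F\Big\|_2^2 .$$

Fix $J$ of size $j\ge1$. For $I\subseteq J$, let $F^I$ be the posterior mean computed after discarding the observations in $J\setminus I$, again set to zero where undefined. Put

$$\partial_JF=\sum_{I\subseteq J}(-1)^{|J\setminus I|}F^I.$$

The projection $\prod_{i\in J}(1-E_i)$ annihilates every term except $F^J=F$. Hence $\sum_{S\supseteq J}\|F_S\|_2^2\le\|\partial_JF\|_2^2$.

Let $\overline k,\underline k$ be the envelopes over $\Theta\cap B(\theta,2\rho)$, and put $e_i=1-\underline k(Y_i)/\overline k(Y_i)$. These variables are independent, and $\mathbb E_\theta e_i^2\le4H^2(\overline k,\underline k)\le C\rho^2$ by (14). We claim that

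$$|\partial_JF|\le2\prod_{i\in J}(16j\,e_i).\tag{16}$$

To prove this, write $k_{\theta'}(Y_i)=\overline k(Y_i)\,(1-e_iu_i(\theta'))$ with $0\le u_i\le1$ on the ball. Let $J_1=\{i\in J:e_i>1/(8j)\}$ and $J_2=J\setminus J_1$.

Fix $I_1\subseteq J_1$. Let $\pi$ be the prior multiplied by the likelihood of the observations in $I_1$ and those outside $J$. If $\pi=0$, all terms with $I\cap J_1=I_1$ vanish. Otherwise put

$$\Phi(\zeta)=\frac{\int r\prod_{i\in J_2}(1-\zeta_iu_i)\,d\pi}{\int\prod_{i\in J_2}(1-\zeta_iu_i)\,d\pi}.$$

On the polydisc $|\zeta_i|\le1/(4j)$, the product is within $\exp(1/4)-1<1/3$ of $1$. So $\Phi$ is holomorphic and bounded by $2$ there.

Up to sign, the terms with $I\cap J_1=I_1$ form the mixed difference of $\Phi$ over the box $\prod_{i\in J_2}[0,e_i]$. By Cauchy's estimate on polydiscs of radius $1/(8j)$, this difference is at most $2\prod_{i\in J_2}(8je_i)$ in absolute value. There are $2^{|J_1|}\le\prod_{i\in J_1}(16je_i)$ choices of $I_1$. This proves (16).

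Summing over all $J$ of size $j$ gives

$$\sum_S\binom{|S|}j\|F_S\|_2^2\le4\binom Tj(Cj^2\rho^2)^j .$$

Take $j=\lceil\log(1/\tau)\rceil$, and let $K\ge2j$ be an integer of order $\ell^3$ with a sufficiently large constant. Since $T\rho^2\le C\ell$,

$$\sum_{|S|>K}\|F_S\|_2^2\le4\Big(\frac{2T}K\,Cj^2\rho^2\Big)^j\le4\tau .$$

Finally, $\mathbb E_\theta(F-\mathbb E_\theta[F\mid X])^2$ is the sum of $\|F_S\|_2^2$ over the sets $S$ that meet the last $s$ indices. Because $F$ is symmetric, $\|F_S\|_2$ depends only on $|S|$. Among sets of any given size at most $K$, a fraction at most $Ks/T$ meets those indices. The lemma follows. ∎

## B Proof of Theorem 3.4

Constants may now depend on $p$, $\delta$, $Z$ and the metric, and we may assume that $N$ is large. Put $\mu(\theta)=\mathbb E_\theta Z$. By Lemma 4.1, $\mathrm{dist}(\theta,\theta')\le C|\theta-\theta'|$.

### B.1 Upper bound

Let $\Lambda=c\sqrt{t\log N}$, with $c$ small. In the stated range of $t$, we have $\varepsilon|\mathcal Z|\le N^{-\delta/3}$, and $1\le\Lambda\lambda\le\mathrm{polylog}\,N$. We show that the $p$-th power of each term in (11) has expectation $O(\Lambda^{-p})$. The failure event of Proposition 4.1 is negligible on this scale.

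*Sampling.* Couple $P[q]$ and $P$ by coupling their centers, and use the same parameter whenever the centers agree. Distinct centers are at least $\lambda$ apart. So $W_p(P[q],P)$ is at most a constant times the Euclidean Wasserstein-$p$ distance between $q$ and $a$, viewed as measures on $\mathcal Z$.

The empirical measure of $N$ points from a distribution on a bounded subset of $\mathbb R^d$ satisfies $\mathbb E\,W_p^p\le CN^{-\min(1/2,\,p/d)}\log N$ [FG15, Theorem 1]. This is $O(\Lambda^{-p})$, and (13) applies.

*Between cells.* By convexity and parts (c) and (d) of Proposition 4.1,

$$W_p^p(P[\hat a],P[\tilde a])\le C\lambda^p\sum_z\sigma_z+\mathsf o\le C\lambda^pN^{-\delta/6}+\mathsf o=O(\Lambda^{-p}).$$

*Within cells.* We use the standard Poisson product estimator of an exponential. For $|\omega|\le\Lambda$ and $J\sim\mathrm{Poisson}(t/8)$, put

$$g_\omega(Y_1,\dots,Y_t)=\mathbb E_J\Big[\mathbf 1\{J\le t\}\prod_{j\le J}\Big(1+\frac{8\mathrm i\,\omega\cdot Z(Y_j)}t\Big)\Big].$$

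Then $|g_\omega|\le\exp(C\Lambda^2/t)\le N^{\delta/12}$. Without the truncation, the mean would be $e^{\mathrm i\omega\cdot\mu(\theta)}$. Each factor has modulus at most $2$, so the bias is at most

$$\mathbb E[2^J\mathbf 1\{J>t\}]\le2^{-t}e^{3t/8}\le N^{-1/4}.$$

Let $\phi_z$ be the largest difference, over $|\omega|\le\Lambda$, between the characteristic functions of $\mu(\theta)$ under $\hat P_z$ and under $P_z$. Part (b) of Proposition 4.1 gives $\hat a_zH^2(f_{\hat P_z},f_{P_z})\le4\varepsilon$. Therefore

$$\sum_z\hat a_z\phi_z\le4N^{\delta/12}\sqrt{\varepsilon|\mathcal Z|}+2N^{-1/4}\le CN^{-c}.\tag{17}$$

Fix a Schwartz probability density on $\mathbb R^{d'}$ whose Fourier transform is supported in the unit ball. Convolve the two laws of $\mu(\theta)$ with this density at scale $1/\Lambda$. Each law moves by at most $C/\Lambda$ in $W_p$. The resulting densities differ pointwise by at most $C\Lambda^{d'}\phi_z$, and their $(p+1)$-th moments about $\mu(z)$ are at most $C\lambda^{p+1}$.

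Now apply the inequality $W_p^p(\nu,\nu')\le2^{p-1}\int|x-x_0|^p\,d|\nu-\nu'|$ [Vil09, Theorem 6.15] with $x_0=\mu(z)$. Splitting the integral at radius $\lambda\phi_z^{-1/(p+d'+1)}$ gives

$$W_p^p(\hat P_z,P_z)\le C\Lambda^{-p}+C\lambda^p(\Lambda\lambda)^{d'}\phi_z^{1/(p+d'+1)}.$$

Average with weights $\hat a_z$. By Jensen's inequality and (17), the result is $O(\Lambda^{-p})$.

### B.2 Lower bound

We follow the moment-matching argument of [VKVK19]. The map $\mu$ is injective, and it is smooth in the interior of $\Theta$. So $\Theta$ contains a fixed segment on which $\mathrm{dist}$ is comparable to the Euclidean distance. Take a subsegment of length $R=c\sqrt{\log N/t}$.

For every $J$, there are two distributions on $[0,1]$ with the same first $J$ moments and $W_1$-distance at least $c/J$ [TKV17, Lemma 3]. Take $J=\lceil5\log N\rceil$, and rescale them to distributions $Q,Q'$ on the subsegment. Then

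$$W_p(Q,Q')\ge cR/J\ge\frac c{\sqrt{t\log N}}.$$

If the constant in $R$ is small, then (15) gives $\|f_\zeta\|_1\le N$ on the complex disc of radius $2R$ about an endpoint, along the segment's direction. The Taylor terms of order at most $J$ cancel in $f_Q-f_{Q'}$. Hence

$$\|f_Q-f_{Q'}\|_1\le2N\,2^{-J}\le\frac1{4N}.$$

Le Cam's two-point inequality completes the proof. ∎
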